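# Rigidity of hyperbolic manifolds with geodesic boundary by odd reflection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kerckhoff and Storm proved that a compact hyperbolic $n$-manifold with totally geodesic boundary is infinitesimally rigid when $n\ge 4$. Their proof solves an elliptic boundary value problem and evaluates a Weitzenböck boundary term. We give a half-page proof that needs neither. Every infinitesimal deformation extends to the double by *odd* reflection, and so vanishes by the Calabi–Weil theorem for closed manifolds. The same argument proves the conjecture of Kerckhoff and Storm that the theorem holds in finite volume when $n\ge 5$.

## 1. Introduction

Let $W$ be a connected hyperbolic $n$-manifold with totally geodesic boundary and holonomy $\rho:\pi_1W\to \operatorname{Isom}(\mathbb H^n)$. An *infinitesimal deformation* of $W$ is a class in
$$H^1(\pi_1W;\mathfrak{so}(n,1)_{\operatorname{Ad}\rho}).$$
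We call $W$ *infinitesimally rigid* if this group is zero. We call it *locally rigid* if every representation near $\rho$ is conjugate to $\rho$. Deformations are not required to keep the boundary geodesic.

**Theorem 1** (Kerckhoff–Storm [KS1, Theorems 1.1 and 2.14]). *Let $W$ be a compact connected hyperbolic $n$-manifold with totally geodesic boundary, $n\ge4$. Then $W$ is infinitesimally rigid and locally rigid.*

We do not assume that $W$ is orientable or that $\partial W$ is connected. Attaching Fuchsian ends to $W$ does not change its holonomy, so this is also the rigidity theorem for convex cocompact manifolds with Fuchsian ends [KS1, Theorem 2.10].

### Previous work

Before [KS1], two reflection orbifolds built from the right-angled 120-cell had been shown to be rigid, one by M. Kapovich (see [KS1, §1]) and one by Aougab and Storm [AS]. The only proof of the general theorem that I know of is the original one, which has three stages.

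1. It describes the harmonic forms on $\partial W$ with twisted coefficients and extends them to a collar [KS1, §3].
2. It solves a mixed Dirichlet–Neumann problem to obtain a harmonic representative on $W$, and shows that this representative is traceless [KS1, §4].
3. It computes the boundary term in the Weitzenböck formula block by block and shows that it vanishes [KS1, §5].

### What is new

Under the holonomy of a boundary component, $\mathfrak{so}(n,1)$ splits as $\mathfrak{so}(n-1,1)\oplus\mathbb R^{n-1,1}$, as in Johnson–Millson [JM]. The restriction of an infinitesimal deformation $c$ to $\partial W$ therefore has two parts. The part $c_+$ changes the hyperbolic structure of the boundary, and the part $c_-$ bends the boundary group out of its hyperplane.

Kerckhoff and Storm observe that $c_+=0$, because the boundary is rigid. They also observe that a deformation keeping the boundary geodesic can be doubled, and is therefore trivial. Their analysis is needed to treat $c_-$.

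The new point is that a class with $c_+=0$ can also be doubled, provided that its mirror image is given a **minus sign**. This replaces all three stages above by one application of the Mayer–Vietoris sequence.

The only rigidity theorem we use is the Calabi–Weil theorem for closed manifolds. The original proof already relies on it in dimension $n-1$, and on the estimate of Weil that proves it in dimension $n$. No result proved in [KS1] is used. The appendix gives short proofs of the two classical facts that we quote for Theorem 1.

The doubling argument does not use compactness, so it also gives the following.

**Theorem 2.** *Let $W$ be a connected, complete, finite-volume hyperbolic $n$-manifold with totally geodesic boundary, $n\ge4$.*

*(a) If $c$ is a nonzero infinitesimal deformation of $W$, then $c_+\neq0$ and $c_-\neq0$.*

*(b) If $n\ge5$, or if $\partial W$ is compact, then $W$ is infinitesimally rigid and locally rigid.*

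Part (a) is conjectured in [KS1, §6], and part (b) for $n\ge5$ is [KS1, Conjecture 6.2]. I know of no earlier proof of either. The case of compact boundary is [KS1, Theorem 6.1], whose proof is sketched there. For $n=4$ and noncompact boundary, rigidity can fail [KS2].

## 2. Notation and classical facts

For a hyperbolic $d$-manifold $Y$, possibly with geodesic boundary, let $\mathcal K_Y$ be the local system of germs of Killing fields. A chart identifies its stalk with $\mathfrak{so}(d,1)$, and its monodromy is the adjoint action of the holonomy $\rho$. For connected $Y$ we thus have the standard identification
$$H^1(Y;\mathcal K_Y)=H^1(\pi_1Y;\mathfrak{so}(d,1)_{\operatorname{Ad}\rho}).$$

**Calabi–Weil theorem** [C, W1]. *If $Y$ is a closed hyperbolic manifold of dimension at least $3$, then $H^1(Y;\mathcal K_Y)=0$.*

**Weil's lemma** [W2]. *Let $\rho$ be a homomorphism from a finitely generated group $\Gamma$ to a Lie group $G$ with Lie algebra $\mathfrak g$. If $H^1(\Gamma;\mathfrak g_{\operatorname{Ad}\rho})=0$, then every homomorphism near $\rho$ is conjugate to $\rho$.*

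## 3. Proof of Theorem 1

Put $M=\partial W$. By the Calabi–Weil theorem we may assume that $M\ne\emptyset$. Let $N=W\cup_MW'$ be the double of $W$. Since $M$ is totally geodesic, $N$ is a closed hyperbolic $n$-manifold. It has an isometric involution $\sigma$ that exchanges $W$ and $W'$ and fixes $M$ pointwise.

Write $\mathcal K=\mathcal K_N$, so that $\mathcal K|_W=\mathcal K_W$. The isometry $\sigma$ carries Killing fields to Killing fields. It therefore induces maps
$$\sigma^*:H^1(W;\mathcal K)\to H^1(W';\mathcal K),\qquad \sigma^*:H^1(M;\mathcal K)\to H^1(M;\mathcal K),$$
and these satisfy $(\sigma^*c)|_M=\sigma^*(c|_M)$.

**Step 1: $\sigma^*=-1$ on $H^1(M;\mathcal K)$.**

Because $\sigma$ fixes $M$ pointwise, it acts on $H^1(M;\mathcal K)$ only through the coefficients, by an involution of the local system $\mathcal K|_M$. Split $\mathcal K|_M=\mathcal K^+\oplus\mathcal K^-$ into the $\pm1$ eigenspaces of this involution. Then
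$$H^1(M;\mathcal K)=H^1(M;\mathcal K^+)\oplus H^1(M;\mathcal K^-),\tag{1}$$
and $\sigma^*$ is $+1$ on the first summand and $-1$ on the second.

In a suitable chart at a point of $M$, the hypersurface $M$ is $\mathbb H^{n-1}\subset\mathbb H^n$ and $\sigma$ is the reflection $r=\operatorname{diag}(1,\dots,1,-1)$. It acts on the stalk $\mathfrak{so}(n,1)$ by conjugation. The matrices that commute with $r$ are the block diagonal ones, and they form $\mathfrak{so}(n-1,1)$. So the $\sigma$-invariant Killing germs are tangent to $M$, and restricting them to $M$ is an isomorphism
$$\mathcal K^+\cong\mathcal K_M.\tag{2}$$
Each component of $M$ is a closed hyperbolic manifold of dimension $n-1\ge3$. By the Calabi–Weil theorem the first summand of (1) is zero. This proves Step 1.

**Step 2: every $c\in H^1(W;\mathcal K)$ extends to $N$.**

Since $M$ has a collar in both $W$ and $W'$, there is an exact Mayer–Vietoris sequence
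$$H^1(N;\mathcal K)\longrightarrow H^1(W;\mathcal K)\oplus H^1(W';\mathcal K)\xrightarrow{\ j\ }H^1(M;\mathcal K),\tag{3}$$
where the first map is restriction and $j(a,b)=a|_M-b|_M$. By Step 1,
$$j(c,-\sigma^*c)=c|_M+\sigma^*(c|_M)=0 .$$
Hence $c$ is the restriction of a class in $H^1(N;\mathcal K)$.

**Conclusion.** By the Calabi–Weil theorem $H^1(N;\mathcal K)=0$, so Step 2 gives $H^1(W;\mathcal K)=0$. Local rigidity follows from Weil's lemma. $\qquad\blacksquare$

## 4. Finite volume: proof of Theorem 2

This section uses one more classical result, which is not needed for Theorem 1.

**Garland–Raghunathan theorem** [GR]. *If $Y$ is a complete finite-volume hyperbolic manifold without boundary, of dimension at least $4$, then $H^1(Y;\mathcal K_Y)=0$.*

Orientability is immaterial here, since pullback to a finite cover is injective on cohomology with these coefficients.

We may again assume that $M=\partial W$ is nonempty. The double $N$ is now complete and of finite volume, so $H^1(N;\mathcal K)=0$. The derivations of (1), (2) and (3) did not use compactness. The classes $c_\pm$ of the introduction are the components of $c|_M$ in (1).

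**(a)** If $c_+=0$, then $j(c,-\sigma^*c)=0$. If $c_-=0$, then $j(c,\sigma^*c)=0$. In either case $c$ extends to $N$ by (3), so $c=0$.

**(b)** We first check the standard fact that $M$ has finite volume. The manifold $N$ is the union of a compact set and finitely many cusps, and $M$ is a properly embedded hypersurface. So it suffices to consider one cusp.

In the upper half-space $\{(x,t):t>0\}$, write the cusp as $\{t\ge1\}/\Lambda$, where $\Lambda$ acts cocompactly on $\{t=1\}$. The lifts of $M$ form a locally finite family of disjoint hyperplanes. Any lift that meets $\{t\ge1\}$ also meets $\{t=1\}$, so there are finitely many such lifts modulo $\Lambda$. Hence, for large $t_0$, only vertical lifts meet $\{t\ge t_0\}$. The part of $M$ in this smaller cusp is $F\times[t_0,\infty)$ with metric $(g_F+dt^2)/t^2$, where $F$ is a closed flat $(n-2)$-manifold, possibly empty. Its volume is
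$$\operatorname{vol}(F)\int_{t_0}^\infty t^{1-n}\,dt<\infty .$$

Thus every component of $M$ is complete and of finite volume. It follows that $H^1(M;\mathcal K_M)=0$, by Garland–Raghunathan if $n\ge5$ and by Calabi–Weil if $M$ is compact. By (2), every class $c$ has $c_+=0$, and so $c=0$ by (a).

Finally, folding $N$ onto $W$ shows that $\pi_1W$ is a quotient of the finitely generated group $\pi_1N$. Weil's lemma therefore gives local rigidity. $\qquad\blacksquare$

## Appendix. Proofs of the classical facts in Section 2

Nothing here is new. The first proof is the Bochner argument in the form familiar from the theory of Einstein metrics [K]. The second is Weil's.

### The Calabi–Weil theorem

Let $Y=\mathbb H^d/\Gamma$ be closed, with $d\ge3$ and metric $g$. Let $z$ be a cocycle on $\Gamma$ with values in the Killing fields of $\mathbb H^d$. Choose $\phi\in C_c^\infty(\mathbb H^d)$ whose $\Gamma$-translates sum to $1$, and put $X=\sum_\gamma(\phi\circ\gamma^{-1})\,z(\gamma)$. The cocycle identity gives
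$$z(\gamma)=X-\gamma_*X\qquad\text{for all }\gamma\in\Gamma .$$
This remains true if we subtract a $\Gamma$-invariant vector field from $X$. We will make $X$ a Killing field in this way, which shows that $z$ is a coboundary.

We use orthonormal frames and sum over repeated indices. In curvature $-1$ the Ricci identity is
$$\nabla_a\nabla_bX_c-\nabla_b\nabla_aX_c=g_{bc}X_a-g_{ac}X_b.\tag{4}$$
Applying it to each index of a 2-tensor $T$ and contracting gives
$$\nabla_a\nabla_bT_{ac}=\nabla_b\nabla_aT_{ac}-(d-1)T_{bc}-T_{cb}+(\operatorname{tr}T)\,g_{bc}.\tag{5}$$
Put
$$h_{ab}=\nabla_aX_b+\nabla_bX_a,\qquad f=\operatorname{tr}h,\qquad \Delta=\nabla_a\nabla_a,\qquad P=\Delta-(d-1).$$
Since each $z(\gamma)$ is Killing, $h$ descends to $Y$. Contracting (4) gives
$$(PX)_b=\nabla_ah_{ab}-\tfrac12\nabla_bf,\tag{6}$$
so $PX$ also descends to $Y$. On the closed manifold $Y$, the operator $P$ is elliptic, self-adjoint and negative definite, hence invertible on smooth vector fields. After subtracting an invariant field from $X$, we may therefore assume that $PX=0$.

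By (4), and then by (5) with $T_{ac}=\nabla_aX_c$,
$$\begin{aligned}\Delta\nabla_bX_c&=\nabla_a\nabla_b\nabla_aX_c+\tfrac12fg_{bc}-\nabla_cX_b\\&=\nabla_b(PX)_c-2\nabla_cX_b+fg_{bc}.\end{aligned}$$
Symmetrizing gives $\Delta h=-2h+2fg$. The trace of this equation is $\Delta f=2(d-1)f$, which forces $f=0$ because $\Delta$ is nonpositive on $Y$. Hence $\Delta h=-2h$, and so $\|\nabla h\|^2=2\|h\|^2$ in $L^2(Y)$.

Now (6) gives $\nabla_ah_{ab}=0$, so (5) gives $\nabla_a\nabla_bh_{ac}=-d\,h_{bc}$. Pair this with $h_{bc}$, integrate by parts, and apply the Cauchy–Schwarz inequality:
$$d\,\|h\|^2=\int_Y\nabla_bh_{ac}\,\nabla_ah_{bc}\le\|\nabla h\|^2=2\|h\|^2 .$$
Since $d\ge3$, we get $h=0$. Thus $X$ is Killing. $\qquad\blacksquare$

### Weil's lemma

A choice of $k$ generators embeds $\operatorname{Hom}(\Gamma,G)$ in $G^k$ as the solution set of the relations. The linearized relations at $\rho$ define the space $Z^1$ of cocycles. Write the relations in local coordinates, and choose finitely many of the resulting scalar equations whose differentials at $\rho$ are independent and have common kernel $Z^1$. Near $\rho$ they define a submanifold $S$ that contains all homomorphisms close to $\rho$ and has $T_\rho S=Z^1$.

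The map $u\mapsto u\rho u^{-1}$ sends a neighborhood of $1\in G$ into $S$. The image of its differential at $1$ is the space of coboundaries, which equals $Z^1$ by hypothesis. So the map is a submersion at $1$, and its image contains a neighborhood of $\rho$ in $S$. $\qquad\blacksquare$
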